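# Stochastic chaos: The transition from Poisson to Wigner and Ginibre statistics

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the spectrum of a Fokker-Planck equation can pass from Poisson to Wigner statistics as a coupling is increased, and we identify the limiting statistics at every coupling. The system is a diffusion in a square with a weak random drift. In this family level repulsion is present exactly when the associated Hamilton's equations are non-integrable. A second coupling, which breaks detailed balance, carries the spectrum into the complex plane and on to Ginibre statistics.

Our subject is the diffusion process in the square $[0,\pi]^2$, with reflecting walls, given by

$$d\mathbf q=\mathbf b(\mathbf q)\,dt+\sqrt g\,d\mathbf w(t),\qquad \mathbf b=-\nabla\Phi+\nabla^\perp\chi,\tag{1}$$

where $\mathbf w$ is a planar Wiener process and $\nabla^\perp=(-\partial_2,\partial_1)$. Its density obeys the Fokker-Planck equation

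$$\partial_t\varrho=\tfrac g2\Delta\varrho-\nabla\cdot(\mathbf b\varrho).\tag{2}$$

If the modes of (2) decay as $e^{-\lambda_jt/g}$, then the numbers $z_j=\pi\lambda_j/2g^2$ are the Neumann eigenvalues of

$$\mathcal H=-\tfrac\pi4\Delta-\tfrac{\pi}{2g}\,\mathbf b\cdot\nabla .\tag{3}$$

In these units the mean spacing is one. When $\chi=0$ detailed balance holds, and $\mathcal H$ is conjugate to $\pi/2g^2$ times the Schrödinger operator with Planck constant $g$ and Hamiltonian

$$H=\tfrac12\mathbf p^2+\hat\Phi,\qquad \hat\Phi=\tfrac12|\nabla\Phi|^2-\tfrac g2\Delta\Phi .\tag{4}$$

We regard (4) as a system on the torus obtained by reflecting the square.

Millonas [1] proposed, in analogy with quantum chaos [2], that the spacings of the $\lambda_j$ change from Poisson to Wigner statistics when a coupling destroys the integrability of (4). The evidence was a numerical study with Reichl [3] of a quartic potential. Rigorous results of this kind exist for random self-adjoint models. Sinai and Major [4] obtained Poisson statistics for lattice points near a random curve. Statistics of the Gaussian orthogonal ensemble (GOE) were obtained by Valkó and Virág [5] for long thin boxes, and recently by Yang and Yin [6] for the weakly disordered Anderson model in three or more dimensions. Critical statistics are known in one dimension [7], and Moy [8] has treated smoothed statistics near Anosov energy levels. These results do not describe the passage from Poisson to GOE in a two-dimensional system, and they do not apply without detailed balance. For that case Chalker and Wang [9] studied the eigenvalue density in a random velocity field, and Efetov [10] predicted by supersymmetry that weakly directed systems behave like weakly asymmetric random matrices. Here we derive the whole transition, with and without detailed balance, for one family of equations (2).

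Put $R=1/g$ and $T=R^{1/100}$, and let $\xi_k,\eta_k$ be independent standard Gaussians. We take

$$\begin{aligned}\Phi&=\frac{4g^2}{\pi}\Big[T\!\!\sum_{1\le l\le3R}\!\!\frac{\xi_{(l,0)}\cos lq^1+\xi_{(0,l)}\cos lq^2}{l}+\sqrt2\,\epsilon\sum_k\frac{\xi_k\cos k_1q^1\cos k_2q^2}{|k|}\Big],\\ \chi&=\frac{4\sqrt2\,g^2}{\pi}\,\alpha\sum_k\frac{\eta_k\sin k_1q^1\sin k_2q^2}{|k|},\end{aligned}\tag{5}$$

where $k$ runs over $k_1,k_2\ge1$, $|k|\le3R$. The first sum is a separable Brownian potential. The rest of the drift is a cut-off white noise, as in [9], whose gradient and divergence-free parts have strengths $\epsilon\ge0$ and $\alpha\ge0$. We examine the eigenvalues near

$$J=\big[\tfrac\pi4R^2,\ \tfrac\pi4R^2+R^{2-\delta}\big],\qquad\delta=3/200,$$

that is, near $\lambda=1/2$.

The limit is an infinite matrix of Rosenzweig-Porter type [11]. Let $W^+$ and $W^-$ be independent symmetric and antisymmetric matrices with zero diagonal and independent standard Gaussians above it. Let $W=\epsilon W^++\alpha W^-$, and let $\Pi$ be a Poisson process of unit intensity. We will see that as $M\to\infty$ the spectrum of

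$$\operatorname{diag}(\Pi\cap[-M,M])+W\tag{6}$$

converges to a point process $\mathcal X(\epsilon,\alpha)$ in $\mathbb C$. Its law is continuous in $(\epsilon,\alpha)$ and stationary under real translations. Eigenvalues are counted with algebraic multiplicity, and configurations carry the vague topology. Our results are the following.

(I) *For all fixed $\epsilon,\alpha$ and every bounded continuous function $\Theta$ of configurations,*

$$\frac1{|J|}\int_J\Theta(\{z_j-E\}_j)\,dE\longrightarrow\mathbb E\,\Theta(\mathcal X(\epsilon,\alpha))\quad\text{in probability as }g\to0.$$

(II) *Let $\alpha=0$. The empirical distribution of the spacings $S$ of the $z_j\in J$ converges in probability to a law $P_\epsilon$, continuous in $\epsilon$. For $\epsilon=0$ the system (4) is integrable and $P_0$ has density $e^{-S}$. For $\epsilon>0$ and small $g$, the system (4) almost surely has no second integral polynomial in $\mathbf p$, and $P_\epsilon(S\le t)\le C_{\epsilon,\mu}t^\mu$ for every $\mu<2$. As $\epsilon\to\infty$, $P_\epsilon$ tends to the GOE spacing law.*

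(III) *As $\epsilon\to\infty$, $\mathcal X(\epsilon,\alpha)$ converges to a process $\mathcal X_\infty(\alpha)$. For $\alpha=0$ this is the GOE bulk process $\mathrm{Sine}_1$. For $\alpha>0$ it is the bulk limit of the weakly asymmetric real elliptic ensemble.*

(IV) *As $\alpha\to\infty$, $(\mathcal X_\infty(\alpha)-i\pi\alpha^2)/2\alpha$ converges to the complex Ginibre process.*

We begin with the matrix (6), which we study through its characteristic polynomial, in the spirit of [12]. Write $\sigma^2=\epsilon^2+\alpha^2=\mathbb EW_{ij}^2$ and $\tau=\epsilon^2-\alpha^2=\mathbb EW_{ij}W_{ji}$. For a finite index set $B$, let $:\!\det W_B\!:$ be the principal minor in whose permutation expansion every product $W_{ij}W_{ji}$ is replaced by $W_{ij}W_{ji}-\tau$. Let $\gamma$ be $\sqrt{-\tau}$ times a standard Gaussian. For a finitely supported complex sequence $x$ and $s\in\mathbb C$, put $x_B=\prod_{i\in B}x_i$ and

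$$\begin{aligned}F_{x,s}(z)&=\sum_Bx_B:\!\det W_B\!:\ \mathbb E_\gamma\Psi_B(z-\gamma),\\ \Psi_B(w)&=e^{-ws}\prod_{i\in B}e^{wx_i}\prod_{i\notin B}(1-wx_i)e^{wx_i}.\end{aligned}\tag{7}$$

If $D=\operatorname{diag}(d_i)$ is finite, $x_i=1/d_i$ and $s=\sum x_i$, then

$$F_{x,s}(z)=\det(D+W-z)/\det D.$$

Indeed, each transposition in the expansion of the determinant contributes either its centered product or the constant $-\tau$. By Wick's rule, the constants and fixed points outside $B$ sum to $\mathbb E_\gamma\prod_{i\notin B}(d_i-z+\gamma)$.

The same expansion of the cofactors gives, for $G=(D+W-z)^{-1}$,

$$FG_{ii}=x_iF^{(i)},\qquad FG_{ij}=x_ix_jF^{ij}\quad(i\ne j).\tag{8}$$

Here $F^{(i)}$ is $F$ with the index $i$ removed. The function $-F^{ij}$ is the sum (7) over $B\not\ni i,j$, formed with $\Psi_{B\cup\{i,j\}}$ and the minor with rows $(i,B)$ and columns $(j,B)$.

Suppose that $\sigma\le1$, that $|s|$ and all $|x_i|$ are at most $A$, and that outside some $h$ indices $x$ has $\ell^2$ norm at most $1/4$. We claim that

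$$\mathbb E\sup_{|z|\le r}\big(|F|^2+|F^{(i)}|^2+|F^{ij}|^2\big)\le C(h,A,r).\tag{9}$$

Two centered monomials are orthogonal unless their permutations differ by reversing cycles. So the terms of (7) are orthogonal, and either kind of minor with $|B|=k$ has mean square at most $(k+1)!\,2^k$. From $|(1-u)e^u|\le e^{|u|^2/2}$ and the Cauchy-Schwarz inequality,

$$|\Psi_B(w)|\le\exp\big((2h+1)A|w|+|w|^2/16+k/2\big),$$

and hence $|\mathbb E_\gamma\Psi_B(z-\gamma)|\le Ce^{k/2}$. If $B$ has $l$ indices outside the exceptional $h$, then $(k+1)!\le C2^ll!$, and the sum of $|x_B|^2$ over such $B$ is at most $C16^{-l}/l!$. The mean square at each $z$ is therefore at most $C\sum_l(e/4)^l$. Subharmonicity on a larger disc gives (9). A general $\sigma$ is reduced to this case by passing to $(W/\sigma,z/\sigma,\sigma x,\sigma s)$.

The function $F$ is holomorphic in $(x,s)$, so by (9) and Cauchy's estimate it is locally Lipschitz in $(x,s)\in\ell^2\times\mathbb C$, in the norm of (9). It therefore extends to a random entire function for every such pair. The approximation by finitely supported $x$ is uniform for bounded $\epsilon,\alpha$, so the extension is continuous in these parameters as well. A shift of the variable $\gamma$ in (7) gives

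$$F_{x,s+c}(z)=e^{-cz-\tau c^2/2}F_{x,s}(z+\tau c).\tag{10}$$

Thus a real change of $s$ only translates the zeros.

If $x$ has infinitely many nonzero entries, then almost surely $F\not\equiv0$. This is clear for $\sigma=0$. Otherwise let $B$ be a set of an even number of these entries, and let $x'$ be $x$ with $B$ removed. By (10) we may take $s=\sum_Bx_i$. As a polynomial in the entries of $W_B$, the top-degree part of $F(0)$ is $x_B\det W_B\,F_{x',0}(0)$, and $\det W_B$ is a nonzero polynomial in the underlying Gaussians. So $\mathbb P(F\equiv0)\le\mathbb P(F_{x',0}(0)=0)$. This tends to zero as $B$ grows, because $F_{x',0}\to1$.

We can now state the form in which these estimates will be used.

(S) *Let $D$ run through a sequence of finite random real diagonal matrices independent of $W$, whose pairs $(x,s)$ converge in law in $\ell^2\times\mathbb R$ to a pair with infinitely many nonzero $x_i$. Let $\mathcal E(z)$ be holomorphic matrices, depending on $D$ and $W$ in any way, such that for every $r$*

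$$(1+\|x\|_1)^2\sup_{|z|\le r}\max_{i,j}|\mathcal E_{ij}(z)|\to0\quad\text{in probability.}$$

*Then the zeros of $\det(D+W+\mathcal E(z)-z)$ and the eigenvalues of $D+W$ converge jointly in law to the same configuration, the zeros of the limiting $F$.*

To prove this, let $\beta$ be the largest $|\mathcal E_{ij}|$. Expanding in principal minors and using Hadamard's inequality,

$$|\det(1+G\mathcal E)-1|\le\sum_{k\ge1}\frac{k^{k/2}}{k!}\Big(\beta\sum_{i,j}|G_{ij}|\Big)^k .$$

By (8) and (9), $\sum|FG_{ij}|$ is of order $(1+\|x\|_1)^2$ in probability. So the left side tends to zero on any circle which avoids the zeros of the limiting $F$. By the maximum principle the two determinants, divided by $\det D$, have the same locally uniform limit. Hurwitz's theorem gives (S).

We say that $D$ converges *regularly* to a simple stationary process if its entries converge to that process in law and

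$$\lim_{\ell\to\infty}\limsup\ \mathbb P\Big(\sum_{|d_i|>\ell}d_i^{-2}+\Big|\sum_{|d_i|>\ell}d_i^{-1}\Big|>\kappa\Big)=0\quad\text{for all }\kappa>0.\tag{11}$$

Label the points in order from the origin. Then $(x,s)$ converges in law, and the limit of $s$ is the principal value of $\sum1/d_i$. The diagonal of (6) converges regularly to $\Pi$, because the first sum in (11) has mean at most $2/\ell$ and the second has mean zero and variance at most $2/\ell$. This defines $\mathcal X(\epsilon,\alpha)$. The same holds after any fixed translation, so $\mathcal X$ is stationary.

We turn to the Fokker-Planck operator. We write $X\prec Y$ if, for every $\kappa>0$, $|X|\le R^\kappa Y$ with probability tending to one, simultaneously for the indices concerned. By hypercontractivity, polynomially many Gaussian polynomials of degree at most two are simultaneously $\prec$ their $L^2$ norms. The letter $c$ denotes a positive constant.

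Reflection of the square identifies $\mathcal H$ with the restriction to even functions of an operator on the torus. In the Fourier basis, with $\rho=\pi/4$, this operator is $\rho|m|^2\delta_{mn}+V(m,n)$ for $m,n\in\mathbb Z^2$, where $V(m,n)=v_{m-n}\cdot n$. For $0<|k|\le3R$ and $\hat k=k/|k|$,

$$v_k=\begin{cases}-\dfrac g{\sqrt2}\big(\epsilon\xi_k\hat k+\alpha\operatorname{sgn}(k_1k_2)\eta_k\hat k^\perp\big),&k_1k_2\ne0,\\[4pt]-gT\xi_k\hat k,&k_1k_2=0,\end{cases}\tag{12}$$

and $v_k=0$ otherwise. Here $\xi_k$ and $\eta_k$ depend only on the *class* of $k$ under the four maps $\omega=\operatorname{diag}(\pm1,\pm1)$. If $m,n$ are off the axes, the matrix element between the corresponding cosine modes is $V_{mn}=\sum_\omega V(m,\omega n)$.

Let $E$ be uniform in $J$, and put

$$d_m=\rho|m|^2-E,\qquad L=R^{1/6},\qquad\mathcal P=\{m\in\mathbb Z^2:|d_m|\le L\}.$$

Let $I$ be the part of $\mathcal P$ in the first quadrant. The number $r_2(k)$ of representations of $k$ as a sum of two squares is $O(k^\kappa)$. Hence

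$$|\mathcal P|\prec L,\qquad\sum_{j\notin\mathcal P,\ |j|\le CR}|d_j|^{-1}\prec1,\qquad\sum_{j\notin\mathcal P}d_j^{-2}\prec L^{-1}.$$

We need two arithmetic facts. The first is a version for thin annuli of Zygmund's observation [13] on chords of a circle. If $m,m+k\in\mathcal P$ with $k\neq0$, then $|2m\cdot k+|k|^2|\le3L$. There are $O(RL)$ such $m$ with $|m|\le2R$, and each lies in $\mathcal P$ with probability at most $2L/|J|$. Therefore

$$\mathbb P(k\in\mathcal P-\mathcal P)\le CL^2R^{\delta-1}.\tag{13}$$

Since $L^4R^{\delta-1}\to0$, with probability tending to one the points of $\mathcal P$ are more than $L$ apart. The probability that $\mathcal P$ meets an axis is $O(RL/|J|)\to0$. We work on the event where the points are so separated and off the axes. Distinct points of $I$ then differ in both coordinates, since otherwise they would be within $\sqrt{3L}$. Moreover, for points of $\mathcal P$,

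$$m-n=m'-n'\ne0\quad\Longrightarrow\quad(m',n')=(m,n)\ \text{ or }\ (-n,-m).\tag{14}$$

If not, $e_1=m-n$, $e_2=m-m'$ and $e_3=m+n'$ are nonzero differences of points of $\mathcal P$, so each is longer than $L$. The four points are $\frac12(\pm e_1\pm e_2+e_3)$, and comparing their norms gives $|e_a\cdot e_b|\le3L$ for $a\ne b$. But the plane does not contain three nearly orthogonal vectors.

The second fact concerns $\nu(u)=\frac14\sum_{m\in\mathbb Z^2}\varphi_T(u-\rho|m|^2)$, where $\varphi_T$ is the centered Gaussian density of variance $T^2$. We claim that

$$\mathbb E|\nu(E+u)-1|^2\prec R^{-1/200}\quad\text{uniformly for }|u|\le R^{3/2}.\tag{15}$$

Put $y^2=(E+u)/\rho$. Up to a negligible error, Poisson summation gives

$$\nu=\sum_{l\in\mathbb Z^2}\int\varphi_T(t)\,J_0\big(2\pi|l|\sqrt{y^2+t/\rho}\big)\,dt .$$

The terms with $|l|^2>k_0=R^{2+\kappa}/T^2$ are negligible, by integration by parts. In the others we use the asymptotics of $J_0$ and linearize the root. This yields

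$$\nu-1=\sum_{1\le k\le k_0}r_2(k)\frac{e^{-\pi^2kT^2/2\rho^2y^2}}{\pi k^{1/4}y^{1/2}}\cos\big(2\pi\sqrt k\,y-\tfrac\pi4\big)+O(R^{-1/2}).$$

The variable $y$ covers an interval of length of order $R^{1-\delta}$. In the mean square the diagonal terms are $\prec k_0^{1/2}/R$. After one integration by parts the others are

$$\prec R^{\delta-2}\sum_{k\ne k'\le k_0}\frac{(kk')^{-1/4}}{|\sqrt k-\sqrt{k'}|}\prec R^{\delta-2}k_0.$$

This proves (15).

Smoothing with $\varphi_T$ changes the counting function of the $d_j$ by $\prec T$. So for $|u|\le R^{3/2}$ the number of $d_j$ between $0$ and $u$ is $4|u|$, with a mean error $\prec T+|u|R^{-1/400}$. For larger $|u|=O(R^2)$ the error is $O(R)$, by Gauss's bound. Partial summation gives, with probability tending to one,

$$\sum_{j\notin\mathcal P,\ |j|\le3R/2}d_j^{-1}=4\log\tfrac54+O(R^{-c}).\tag{16}$$

We now compute the block of $V$ on $I$. The idea that noise can act as a Gaussian matrix on modes without additive relations appears in [5]. By (14), the class of a nonzero vector $k=m-\omega n$, with $m,n\in I$, determines the pair $\{m,n\}$ and the map $\omega$. So different pairs involve different Gaussians. For $m\neq n$ the vector $k$ is off the axes and longer than $L$, and (12) gives

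$$V_{mn}=\frac g{\sqrt2}\sum_\omega\Big[\epsilon\,\xi_k\Big(\frac{|k|}2+O(1)\Big)-\alpha\operatorname{sgn}(k_1k_2)\,\eta_k\frac{m\times\omega n}{|k|}\Big].$$

Exchanging $m$ and $n$ replaces $k$ by $-\omega k$. The term in $\xi_k|k|$ is therefore symmetric, and the term in $\eta_k$ is antisymmetric. We have the identity

$$Q(m,n):=\frac{(m\times n)^2}{|m-n|^2}=\frac{|m+n|^2}4-\frac{(|m|^2-|n|^2)^2}{4|m-n|^2},\tag{17}$$

and $\sum_\omega|m\pm\omega n|^2=4(|m|^2+|n|^2)$. It follows that the two terms have variances $\epsilon^2(1+O(R^{-\delta}))$ and $\alpha^2(1+O(R^{-\delta}))$. On the diagonal,

$$V_{mm}=gT\big(m_1\xi_{(2m_1,0)}+m_2\xi_{(0,2m_2)}\big)+g\epsilon|m|\xi_{2m}/\sqrt2$$

has standard deviation $T+O(R^{-1/200})$. Normalizing these Gaussians, we find that the block of $\mathcal H-E$ on $I$ is

$$D+W+(\text{entries}\prec R^{-1/200}),\qquad D=\operatorname{diag}(d_m+T\zeta_m).\tag{18}$$

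Given $E$, the $\zeta_m$ are independent standard Gaussians, and $W$ is independent of them and distributed as in (6).

This $D$ converges regularly to $\Pi$. Given $E$, its entries are independent, and each falls in a fixed interval with probability $O(1/T)$. Up to negligible errors their intensity is $\nu(E+u)$ for $|u|\le L-TR^\kappa$, and zero for $|u|\ge L+TR^\kappa$. By (15) the local limit is Poisson. The first sum in (11), and the conditional variance of the second, have mean $O(1/\ell)$. The conditional mean of the second is $\prec R^{-1/400}+T/L$. The same bound on the intensity gives $\|x\|_1\prec1$.

It remains to eliminate the modes outside $I$, which we call $O$. On $\ell^2(\mathbb Z^2\setminus\mathcal P)$ let $K=|d|^{-1/2}V|d|^{-1/2}$. Split the frequencies $k$ into four half-open quadrants, in each of which the $v_k$ are independent. For each of the four parts of $K$, Wick's rule gives

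$$\mathbb E\operatorname{tr}(KK^*)^2\le2\sum_m\Big(\sum_n\mathbb EK(m,n)^2\Big)^2+\sum_n\Big(\sum_m\mathbb EK(m,n)^2\Big)^2 .$$

Now $\mathbb EV(m,n)^2\le CT^2g^2|n|^2$, and it vanishes for $|m-n|>3R$. The inner sums are therefore $\prec T^2/|d_m|$ and $\prec T^2/|d_n|$. Hence $\|K\|\prec TL^{-1/4}$. For bounded $z$ the block of $\mathcal H-E-z$ on $O$ is thus invertible, with inverse

$$|d|^{-1/2}\big(\operatorname{sgn}d+K-z|d|^{-1}\big)^{-1}|d|^{-1/2}.$$

The eigenvalues near $E$ are the zeros of the determinant of the Schur complement. For $m\in I$, the vectors $V_{mO}|d|^{-1/2}$ and $|d|^{-1/2}V_{Om}$ have norm $\prec T$. So the term subtracted from (18) in that complement is

$$\Sigma_{mn}=\sum_\omega\sum_{j\notin\mathcal P}\frac{V(m,j)V(j,\omega n)}{d_j},\tag{19}$$

up to a holomorphic error $\prec T^3L^{-1/4}=O(R^{-c})$.

We show that $\Sigma$ is nearly a constant multiple of the identity. For fixed $m,n,\omega$, each factor in (19) is correlated with a bounded number of the others. So the standard deviation of $\Sigma_{mn}$, given $E$, is $\prec T^2L^{-1/2}$.

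A term of (19) has nonzero mean only if $m-j$ and $j-\omega n$ are in the same class. In each coordinate $a$ this requires $m_a=(\omega n)_a$ or $2j_a=m_a+(\omega n)_a$. Unless $n=m$ and $\omega=1$, this confines $j$ to a horizontal or vertical line. Such a line contains $O(\sqrt u)$ points with $|d_j|\le u$, so it contributes $O(T^2L^{-1/2})$. The same applies to the terms with $m-j$ on an axis. By (12), what is left is $\delta_{mn}$ times

$$\frac{g^2}2\sum_{j\notin\mathcal P,\ |j-m|\le3R}\frac{\tau Q(m,j)-\epsilon^2\,m\cdot j}{d_j}.\tag{20}$$

The part of (20) with $|j|>3R/2$ is a Riemann sum in $j/R$ of a bounded, piecewise smooth function. By rotation invariance it is a constant plus $O(R^{-\delta})$. In the part with $|j|\le3R/2$ the terms in $m\cdot j$ cancel under $j\to-j$. By (17) that part equals

$$\frac{\tau g^2}{8\rho}\sum_j\Big[\frac{2E+d_m}{d_j}+1-\frac{|j|^2-|m|^2}{|j-m|^2}\Big(1-\frac{d_m}{d_j}\Big)\Big].$$

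The first term is evaluated by (16). The term containing $d_m/d_j$ in the last bracket contributes $\prec gL$. The rest is again a Riemann sum, with an integrable singularity of order $|j-m|^{-1}$, and its integral is rotation invariant. Thus $\Sigma_{mn}=\Sigma_0\delta_{mn}+O(R^{-c})$, where $\Sigma_0$ depends only on $\epsilon$ and $\alpha$.

By (S), the configuration $\{z_j-E\}$ and the spectrum of $D+W-\Sigma_0$ have jointly the same limit $\mathcal X-\Sigma_0$. This has the law of $\mathcal X$. So the mean of the left side of (I) has the stated limit.

For its variance take a second, independent energy $E'$. The block (18) at $E$ uses only the classes of the nonzero vectors in $\mathcal P-\mathcal P$, whose number is $\prec L^2$. By (13), with probability tending to one none of these is used at $E'$. The two blocks are then independent given $E$ and $E'$, so the variance tends to zero. This proves (I).

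Next we prove (III). Let $\mathcal X_\infty(\alpha)$ be the zeros of $F_{x,s}$, where $W=\alpha W^-$, the $1/x_i$ are the points of $\mathrm{Sine}_1$, and $s$ is the principal value of $\sum x_i$. Write $\mathsf G_N$ for the $N\times N$ GOE with off-diagonal variance one.

The spectrum of $(\sqrt N/\pi)\mathsf G_N$ converges regularly to $\mathrm{Sine}_1$. Indeed, every second point of the superposition of independent spectra of $\mathsf G_N$ and $\mathsf G_{N+1}$ forms a GUE spectrum [14]. The GUE is determinantal with bounded density on this scale, so the GOE count in an interval of length $l$ has mean and variance $O(1+l)$. Symmetry and partial summation then give (11). The same bounds show that the principal value exists and that $\mathcal X_\infty$ is stationary.

The law of $W^-$ is orthogonally invariant. So (S) identifies $\mathcal X_\infty(\alpha)$ with the limit at the origin of the spectrum of

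$$(\sqrt N/\pi)\,\mathsf G_N+\alpha W^-,\tag{21}$$

which is the weakly asymmetric real elliptic ensemble.

Now let $Y_M=\operatorname{diag}(\Pi\cap[-M,M])+\epsilon\mathsf G$, where $\mathsf G$ is a GOE of the appropriate size. The diagonal of $Y_M$ is a Poisson process which converges regularly to $\Pi$. So for each fixed $u$ the spectrum of $Y_M+\alpha W^--u$ tends to $\mathcal X(\epsilon,\alpha)$ as $M\to\infty$.

Put $N=\epsilon^{100}$, take $u$ uniform in $[-N^{0.9},N^{0.9}]$, and let $\prec$ refer to powers of $N$. Choose $M=M(\epsilon)\ge N$ so large that the distance between the law of this spectrum and that of $\mathcal X(\epsilon,\alpha)$ tends to zero as $\epsilon\to\infty$. Let $I$ index the points of $\Pi$ in $[-N/2,N/2]$, and let $O$ index the others.

For the block on $O$ we have $\|x\|_2\prec N^{-1/2}$ and $|s|\prec N^{-0.1}$, while $\sigma$ is of order $N^{0.01}$. The Lipschitz bound at $F_{0,0}=1$ shows that its function $F_O$ satisfies $|F_O-1|\prec\sigma N^{-0.1}$ for $|z|\le\sigma$. Cauchy's estimate and (8) give, for bounded $z$,

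$$|\operatorname{tr}G_O|=|F_O'/F_O|\prec N^{-0.1},\qquad\|G_O\|_{\mathrm{HS}}\prec N^{-1/2}.$$

Conjugate the block on $I$ so that its part $Y_{II}$ becomes a diagonal matrix $\Lambda$. This does not change the joint law of $W^-_{II}$, $W_{IO}$ and $W_{OI}$. Given $G_O$, the entries of $\mathcal E=-W_{IO}G_OW_{OI}$ have mean $-\tau\delta_{ij}\operatorname{tr}G_O$ and standard deviation $O(\sigma^2\|G_O\|_{\mathrm{HS}})$. They are therefore $\prec N^{-0.08}$, uniformly for bounded $z$ by subharmonicity. The eigenvalues we want are the zeros of $\det(\Lambda-u+\alpha W^-+\mathcal E(z)-z)$.

For $\Lambda$ we use the theorem of Landon, Sosoe and Yau [15]. Let $D_0$ be an $n\times n$ real diagonal matrix of polynomially bounded norm, with Stieltjes transform $m_0$. Suppose that

$$c\le\operatorname{Im}m_0(e+i\eta)\le C\quad\text{for }|e|\le r_*,\ \eta_*\le\eta\le10,$$

where $n^{c-1}\le\eta_*\le n^{-c}$ and $r_*\le n^{-c}$, and that $n^c\eta_*\le t\le n^{-c}r_*^2$. Then at every $|e|\le r_*/2$ the correlation functions of $D_0+\sqrt{t/n}\,\mathsf G_n$ converge to those of the GOE, after rescaling by $n$ times the free convolution density $\rho_t(e)$. Also $\rho_t(e)$ lies between positive constants [16].

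We apply this with $n=|I|$, $D_0=\operatorname{diag}(\Pi\cap[-N/2,N/2])/n$, $t=\epsilon^2/n$, $\eta_*=\epsilon/n$ and $r_*=N^{-0.05}$. Chernoff's bound for Poisson counts verifies the hypothesis with probability tending to one. It also gives $\operatorname{Im}m_0=\pi+o(1)$ in this region when $\eta=o(1)$. The Stieltjes transform of $\rho_t$ satisfies $m_t(e)=m_0(e+tm_t(e))$ and $|m_t|\le t^{-1/2}$, so $\rho_t(e)=1+o(1)$. Hence $\Lambda-u$ converges to $\mathrm{Sine}_1$.

To apply (S) we must control the tails. By Weyl's inequality, with probability tending to one the ordered entries of $\Lambda$ satisfy $\Lambda_i=i-N/2+O(N^{0.52})$. After averaging over $u$, the points $\Lambda_i-u$ then have bounded intensity. So $x$ converges in law in $\ell^2$, and $\|x\|_1\prec1$.

The terms of $s=\sum(\Lambda_i-u)^{-1}$ with $|\Lambda_i|>2N^{0.9}$ sum to $O(1)$. For the remaining $O(N^{0.9})$ terms we use Boole's identity: a sum of $l$ terms $(\Lambda_i-u)^{-1}$ exceeds $A$ in modulus on a set of $u$ of measure $2l/A$. Thus $s$ is tight.

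By (S) and (10), every subsequential limit of $\mathcal X(\epsilon,\alpha)$ is $\mathcal X_\infty(\alpha)$ translated by a finite real random variable. The limit and $\mathcal X_\infty(\alpha)$ are both stationary. Translate each by an independent variable uniform in $[-\ell,\ell]$. This changes neither law, and as $\ell\to\infty$ it removes the random translation in total variation. The two laws are therefore equal, which proves (III).

For (II), take $\alpha=0$. At $\epsilon=0$ the potential $\hat\Phi$ is separable and $\mathcal X=\Pi$. Let $\epsilon>0$. A theorem of Kozlov and Treshchev [17] states that a trigonometric polynomial potential on a flat two-torus admits a second integral polynomial in the momenta only if its frequencies lie on at most two orthogonal lines through the origin. If $k$ is a vertex of the convex hull of the frequencies of $\Phi$, the coefficient of $\hat\Phi$ at $2k$ is $-\frac12|k|^2\Phi_k^2$, which is almost surely nonzero. For large $R$ these vertices lie on at least three lines through the origin. So there is no such integral.

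Level repulsion comes from convexity. Given $\Pi$, the eigenvalues $y_i$ of $Y_M$ have density proportional to

$$\prod_{i<j}|y_i-y_j|\ e^{-|y|^2/4\epsilon^2+U(y)},\qquad U(y)=\log\int e^{\operatorname{tr}(D_\Pi\mathcal O\operatorname{diag}(y)\mathcal O^T)/2\epsilon^2}\,d\mathcal O,$$

where $D_\Pi$ is the Poisson diagonal and the integral is over the orthogonal group. The function $U$ is convex and symmetric, so $(y_i-y_j)(\partial_iU-\partial_jU)\ge0$.

Fix $1<\mu<2$. Let $\psi$ be odd, smooth and nonnegative on $(0,\infty)$, equal to $t^{1-\mu}$ on $(0,1]$ and to zero on $[2,\infty)$. Integrate by parts with the vector field $\sum_{j\ne i}\psi(y_i-y_j)$. There are no boundary terms, since $\mu<2$. Dropping the nonnegative contribution of $U$ gives

$$2\,\mathbb E\sum_{\text{pairs}}\Big(\psi'(t)+\frac{\psi(t)}t\Big)\le\mathbb E\sum_{\text{pairs}}\frac{t\psi(t)}{2\epsilon^2}+\mathbb E\sum_{\text{triples}}\frac{f(a)+f(b)-f(a+b)}{ab(a+b)}.\tag{22}$$

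Here $t$ is the distance within a pair, $a\le b$ are the two gaps within a triple, and $f(t)=t^2\psi(t)$.

The summand on the left is $(2-\mu)t^{-\mu}$ for $t\le1$, and is bounded elsewhere. A triple with $a+b\le1$ contributes at most zero, because $t^{3-\mu}$ is superadditive. Any other triple contributes at most $C1_{a\le2}(1+b)^{-2}$, because $f$ is Lipschitz. If $\mathcal N_k$ counts the eigenvalues in $[k,k+1)$, it follows that

$$\mathbb E\sum_{\text{pairs},\ t\le1}t^{-\mu}\le C_{\epsilon,\mu}\sum_k\mathbb E\,\mathcal N_k^3 .\tag{23}$$

The generalized Minami estimate [18] applies to any real symmetric $n\times n$ matrix plus an independent diagonal of independent entries with density at most $\varrho_0$. It bounds the $l$-th factorial moment of the count in a unit interval by $(\pi n\varrho_0)^l$. Here $\varrho_0=1/2M$ and $n$ is Poisson with mean $2M$, so $\mathbb E\mathcal N_k^3\le C$. Since $\|\epsilon\mathsf G\|=O(\sqrt M)$ with Gaussian tails, the right side of (23) is $O(M)$.

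For $|\theta|\le1/2$ the spectrum of $Y_M-\theta M$ also tends to $\mathcal X(\epsilon,0)$. Indeed the translation only adds a constant to the limit of $s$, and (10) applies. Average over $\theta$. Uniform integrability shows that $\mathcal X(\epsilon,0)$ has intensity one. Fatou's lemma and (23) show that it is simple and that its spacing law $P_\epsilon$ satisfies $P_\epsilon(S\le t)\le C_{\epsilon,\mu}t^\mu$.

To pass to the spacings $S_j$ of $\mathcal H$, note from (5) that $\sup|\hat\Phi|/g^2\prec R$. So the $z_j$ differ from the ordered values $\rho|m|^2$ by $\prec R$. Their number in $J$ is therefore $|J|(1+o(1))$, and every gap is $o(|J|)$. By (I), for each $t>0$,

$$\frac1{|J|}\sum_{z_j\in J}(S_j-t)_+\longrightarrow\mathbb P\big(\mathcal X(\epsilon,0)\cap[0,t]=\emptyset\big)=\int(S-t)_+\,dP_\epsilon(S).$$

Both sides are convex in $t$, so their derivatives converge wherever the limit is differentiable. This is the convergence of the spacing distribution. The same formula gives continuity in $\epsilon$ and, with (III), the GOE limit. This proves (II).

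Finally we prove (IV). Forrester and Nagao [19, Sec. 5.4] computed the limiting correlation functions of (21) in the open upper half-plane. With $a^2=2\pi^2\alpha^2$, they are the Pfaffians, over the arguments $w_1,\bar w_1,\dots,w_n,\bar w_n$, of

$$\mathcal K(w,w')=-i\pi\,\Omega(w)\Omega(w')\int_0^1u\,e^{-a^2u^2}\sin\pi u(w-w')\,du,\tag{24}$$

where $\Omega(w)^2=\operatorname{erfc}(\pi|\operatorname{Im}w|/a)$. In particular the mean number of non-real points per unit length is $1-\int_0^1e^{-a^2u^2}du$, in agreement with [10].

Put $w=i\pi\alpha^2+2\alpha\zeta$ and $w'=i\pi\alpha^2+2\alpha\zeta'$, with $\zeta,\zeta'$ bounded. Then $\mathcal K(w,w')$ and $\mathcal K(\bar w,\bar w')$ are $O(e^{-a^2/4+O(a)})$. In $\mathcal K(w,\bar w')$ the dominant exponential gives a Gaussian integral centered at $u=\frac12+O(1/\alpha)$. With $\operatorname{erfc}t\sim e^{-t^2}/\sqrt\pi t$ we obtain

$$4\alpha^2\mathcal K(w,\bar w')=\frac{1+o(1)}\pi\exp\Big(-\tfrac12|\zeta-\zeta'|^2-i\operatorname{Re}(\zeta-\zeta')\big(\pi\alpha+\operatorname{Im}(\zeta+\zeta')\big)\Big).$$

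Up to a phase factor of the form $e^{i\vartheta(\zeta)-i\vartheta(\zeta')}$, this is the Ginibre kernel $\pi^{-1}e^{\zeta\bar\zeta'-|\zeta|^2/2-|\zeta'|^2/2}$. The rescaled Pfaffians therefore converge locally uniformly to the Ginibre determinants, which proves (IV).

The transition proposed in [1] thus takes place in the family (5), and the spacing law acquires level repulsion at exactly the coupling where (4) ceases to be integrable. The Wigner end of the transition is the exact GOE law, of which Wigner's formula is an approximation. The GOE and Ginibre laws were reached by letting $g\to0$ first. By a diagonal argument they also hold for the operators (3) themselves when the couplings grow sufficiently slowly with $1/g$. Our drift is random and varies on the scale $g$, and the proof uses both properties. It does not show that chaos in (4) is the cause of the repulsion, and the corresponding statement for the fixed quartic potential of [3] is not proved here. Without detailed balance, where [1] found no real classical counterpart of (4), the spectrum nevertheless has limiting random matrix statistics, and they lead to a class which no self-adjoint Schrödinger operator can display.

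---

[1] M. M. Millonas, *Stochastic chaos: An analog of quantum chaos*, arXiv:chao-dyn/9306005 (1993).

[2] M. V. Berry and M. Tabor, Proc. R. Soc. A **356**, 375 (1977); O. Bohigas, M.-J. Giannoni and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).

[3] M. M. Millonas and L. E. Reichl, Phys. Rev. Lett. **68**, 3125 (1992).

[4] Ya. G. Sinai, Adv. Soviet Math. **3**, 199 (1991); P. Major, Probab. Theory Relat. Fields **92**, 423 (1992).

[5] B. Valkó and B. Virág, Trans. Amer. Math. Soc. **366**, 3709 (2014).

[6] F. Yang and J. Yin, arXiv:2612.36895 (2026).

[7] E. Kritchevski, B. Valkó and B. Virág, Commun. Math. Phys. **314**, 775 (2012).

[8] J. Moy, arXiv:2610.09869 (2026).

[9] J. T. Chalker and Z. J. Wang, Phys. Rev. Lett. **79**, 1797 (1997).

[10] K. B. Efetov, Phys. Rev. Lett. **79**, 491 (1997).

[11] N. Rosenzweig and C. E. Porter, Phys. Rev. **120**, 1698 (1960).

[12] R. Chhaibi, J. Najnudel and A. Nikeghbali, Invent. Math. **207**, 23 (2017); C. Bordenave, D. Chafaï and D. García-Zelada, Probab. Theory Relat. Fields **182**, 1163 (2022).

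[13] A. Zygmund, Studia Math. **50**, 189 (1974).

[14] P. J. Forrester and E. M. Rains, in *Random Matrix Models and Their Applications*, MSRI Publ. **40**, 171 (2001).

[15] B. Landon, P. Sosoe and H.-T. Yau, Adv. Math. **346**, 1137 (2019), Theorem 2.2.

[16] B. Landon and H.-T. Yau, Commun. Math. Phys. **355**, 949 (2017), Lemma 3.2.

[17] V. V. Kozlov and D. V. Treshchev, Math. USSR-Sb. **63**, 121 (1989); see also T. Combot, Regul. Chaotic Dyn. **22**, 386 (2017).

[18] G. M. Graf and A. Vaghi, Lett. Math. Phys. **79**, 17 (2007); J. V. Bellissard, P. D. Hislop and G. Stolz, J. Stat. Phys. **129**, 649 (2007).

[19] P. J. Forrester and T. Nagao, J. Phys. A **41**, 375003 (2008).
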